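\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Weak KAM solutions beyond linear repetitivity]{Classification and
uniqueness of discrete weak KAM solutions beyond linear repetitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37J51; Secondary: 52C23, 82D25}
\keywords{discrete weak KAM solution, Ma\~n\'e potential, unique ergodicity,
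rotation number, Frenkel-Kontorova model}

\begin{abstract}
Garibaldi, Petite and Thieullen showed that a non-degenerate twist
interaction over a linearly repetitive quasi-periodic set has three types of
weak KAM solutions, one of which is sublinear. We prove that the division
into three classes needs no hypothesis on the substrate. In every uniquely
ergodic environment, in particular for all Sturmian and all almost periodic
substrates, sublinear solutions exist and all solutions have exact asymptotic
slopes. A quasi-periodic set carries a sublinear solution for every
equivariant twist interaction, degenerate or not, if and only if it has
uniform pattern frequencies. We also prove that, in the non-degenerate case,
the sublinear solution is unique up to a constant unless its rotation number
is locked, and we answer the question whether bounded solutions of periodic
models are periodic.
\end{abstract}

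\maketitle

\section{Introduction}

In a model of Frenkel-Kontorova type, a chain of atoms lies on a
one-dimensional substrate, and two consecutive atoms at positions $x$ and $y$
contribute an amount $E(x,y)$ to the total action. The basic example is
\begin{equation}\label{eq:FK}
E(x,y)=\tfrac12(y-x-\lambda)^2+V(x),
\end{equation}
where $\lambda$ is the rest length of a bond and $V$ is the potential created
by the substrate. The lowest possible action per atom is the \emph{ground
action}
\[
\bar E:=\lim_{n\to+\infty}\ \inf_{x_0,\dots,x_n}\ \frac1n
\sum_{k=0}^{n-1}E(x_k,x_{k+1}).
\]
It is at most $e:=\inf_xE(x,x)$, and the model is \emph{non-degenerate} when
$\bar E<e$. Ground states are studied by means of \emph{weak KAM solutions},
the functions $u:\R\to\R$ such that
\begin{equation}\label{eq:wkam}
\forall\,y\in\R,\qquad u(y)+\bar E=\min_{x\in\R}\{u(x)+E(x,y)\}.
\end{equation}

These functions are the effective potentials of Chou and Griffiths \cite{CG},
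and the discrete counterpart of the solutions of Fathi \cite{Fa}; see
\cite{GT,Za}. A periodic model always has a periodic solution. For an
aperiodic substrate one asks instead for a solution with sublinear growth,
and the theory of stationary ergodic Hamilton-Jacobi equations shows that
such correctors can fail to exist \cite{LS,DS}. On quasicrystals, Gambaudo,
Guiraud and Petite \cite{GGP} obtained rotation numbers for minimizing
configurations, and Garibaldi, Petite and Thieullen \cite{GPT17} constructed
calibrated configurations.

The closest work to ours is \cite{GPT24}, by the latter three authors. They
prove that every non-degenerate twist model has a weak KAM solution. If
moreover $E$ is pattern equivariant with respect to a \emph{linearly
repetitive} set, they show that the solutions are of three types (sublinear,
linear and mixed), and that the difference of two solutions of the same type
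is bounded. They leave open the case of other repetitivity functions, and ask
whether bounded solutions of periodic models are periodic. To our knowledge,
theirs is the most general classification available. Linear repetitivity is a
strong restriction: a Sturmian set has this property only if its angle has
bounded partial quotients \cite{ACCDP}, which excludes almost every angle.
Potentials such as $\cos x+\cos\sqrt2x$ are not covered either. We obtain the
following.

\begin{theorem}\label{thm:intro}
Let $E$ be a non-degenerate weakly twist interaction model.
\begin{itemize}
\item Whatever the substrate, the weak KAM solutions form exactly three
classes modulo bounded functions. The third class consists of the minima of a
solution of the first class and a solution of the second.
\item If the environment is uniquely ergodic, the three classes are
respectively sublinear, linear and mixed, with exact asymptotic slopes. The
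sublinear solution is unique up to a constant, unless its rotation number is
locked.
\end{itemize}
Moreover, a quasi-periodic set has uniform pattern frequencies if and only if
each of its pattern equivariant weakly twist interactions, degenerate or not,
has a sublinear weak KAM solution.
\end{theorem}

The sublinearity proof in \cite{GPT24} rests on the subadditivity of the
Ma\~n\'e potential, and unique ergodicity is in general too weak to make
subadditive averages converge uniformly \cite{Le}. Our starting point is that
the twist condition makes this potential additive along ordered triples
\emph{up to a bounded error}. The model then behaves on large scales like a
one-dimensional autonomous Hamilton-Jacobi equation, as studied by Davini and
Siconolfi \cite{DS}, for which the additivity is exact. Uniqueness needs a
different argument. We show that two solutions with non-constant difference
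produce two interlaced calibrated configurations, and that these force a
definite cost for each atom added to or removed from the chain.

We borrow several tools. The crossing inequality is due to Aubry and Le
Daeron \cite{AL}, and the reduction to monotone configurations is in
\cite{GPT17}. The \emph{a priori} bounds, the use of a minimum to produce a
mixed solution, and the monotonicity of a difference of solutions along
calibrated configurations appear in \cite{GPT24}. Our solutions are Busemann
functions, as in \cite{Ba,Co}. For periodic models and periodic solutions, the
continuity of the rotation number and uniqueness away from locking are known;
see Mather \cite{Ma}, Bangert \cite{Ba}, and Arnaud and Zavidovique
\cite{AZ18,AZ22}.

\section{Main results}

We work under the assumptions of \cite{GPT24}.

\begin{hypotheses}
A continuous function $E:\R^2\to\R$ is an \emph{interaction model} if
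\begin{enumerate}
\item[(H1)] $E$ is bounded from below and $\sup_xE(x,x)<+\infty$;
\item[(H2)] on each strip $\{|y-x|\le R\}$, $E$ is Lipschitz in each
variable, with a constant $C_{\rm Lip}(R)$;
\item[(H3)] $E(x,y)/|y-x|\to+\infty$ uniformly as $|y-x|\to+\infty$.
\end{enumerate}
It is \emph{weakly twist} if in addition
\begin{enumerate}
\item[(H4)] $E$ is $C^2$, and $\partial_1\partial_2E<0$ almost everywhere on
each horizontal line and on each vertical line.
\end{enumerate}
\end{hypotheses}

It is useful to replace $\bar E$ by an arbitrary level $c$. The action of a
configuration and the \emph{Ma\~n\'e potential} at level $c$ are
\begin{gather*}
A_c(x_0,\dots,x_n):=\sum_{k=0}^{n-1}\big(E(x_k,x_{k+1})-c\big),\\
S_c(x,y):=\inf\{A_c(x_0,\dots,x_n): n\ge1,\ x_0=x,\ x_n=y\}.
\end{gather*}
The pairs $(x_k,x_{k+1})$ are the \emph{steps} of the configuration. A finite
or infinite configuration is \emph{Ma\~n\'e calibrated} if each of its finite
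segments realizes $S_c$ between its endpoints. The \emph{defect} of a
function $u:\R\to\R$ is
\[
D_u(x,y):=E(x,y)-c-u(y)+u(x).
\]
We call $u$ a \emph{subsolution} if $D_u\ge0$, which is equivalent to
$u(y)-u(x)\le S_c(x,y)$ for all $x,y$, and which forces $c\le e$. A
configuration is \emph{$u$-calibrated} if $D_u$ vanishes on its steps. A
subsolution is a \emph{solution at level $c$} if every $y$ ends a
$u$-calibrated pair $(x,y)$. Weak KAM solutions are the solutions at level
$\bar E$.

\begin{definition}
For $c<e$, let $\W_+(c)$ be the set of solutions at level $c$ whose
calibrated pairs $(x,y)$ all satisfy $x<y$. Let $\W_-(c)$ be the set of those
whose calibrated pairs all satisfy $x>y$, and $\W_0(c)$ the set of the
remaining solutions.
\end{definition}

The first result makes no assumption on the substrate.

\begin{theorem}\label{thm:class}
Let $E$ be a weakly twist interaction model and $c<e$.
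\begin{enumerate}
\item The classes $\W_+(c)$, $\W_-(c)$, $\W_0(c)$ are non-empty. Two
solutions have a bounded difference if and only if they are in the same
class.
\item $\W_0(c)=\{\min(u^+,u^-):u^+\in\W_+(c),\ u^-\in\W_-(c)\}$.
\item A solution has a bi-infinite calibrated configuration if and only if it
is not in $\W_0(c)$.
\item There is a constant $C$ such that every $u\in\W_\pm(c)$ satisfies
\begin{equation}\label{eq:compare}
0\le S_c(x,y)-u(y)+u(x)\le2C\quad\text{whenever }\pm(y-x)\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

The growth of the solutions is governed by the numbers
\[
\sigma_\pm(c):=\liminf_{T\to+\infty}\ \inf_{x\in\R}\frac{S_c(x,x\pm T)}{T},
\qquad c\le e.
\]
We say that $u$ has \emph{slope} $p$ if $(u(x+T)-u(x))/T\to p$ uniformly in
$x$ as $T\to+\infty$. A bounded measurable function has a \emph{uniform mean}
$p$ if its primitive has slope $p$. Let $\tau_tE(x,y):=E(x+t,y+t)$. The
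\emph{hull} $\Omega$ is the closure of $\{\tau_tE:t\in\R\}$ for locally
uniform convergence. It is compact by (H1) and (H2).

\begin{definition}
The model $E$ is \emph{uniquely ergodic} if $t\mapsto\Phi(\tau_tE)$ has a
uniform mean for every $\Phi\in C^0(\Omega)$.
\end{definition}

This is the usual criterion for the flow on $\Omega$ to have a single
invariant probability \cite{Ox}. Minimality is not required.

\begin{theorem}\label{thm:main}
Let $E$ be weakly twist, uniquely ergodic and non-degenerate. There are a
sign $\epsilon=\pm1$ and a number $\gamma>0$ such that the three classes of
weak KAM solutions behave as follows:
\begin{itemize}
\item type I: every $u\in\W_\epsilon(\bar E)$ has slope $0$;
\item type II: every $u\in\W_{-\epsilon}(\bar E)$ has slope $-\epsilon\gamma$;
\item type III: every $u\in\W_0(\bar E)$ satisfies
\[
\lim_{x\to+\infty}\frac{u(\epsilon x)}{x}=-\gamma,\qquad
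\lim_{x\to-\infty}\frac{u(\epsilon x)}{x}=0.
\]
\end{itemize}
\end{theorem}

We next replace ``bounded difference'' by ``constant difference''. Say that
$\W_\pm(c)$ is \emph{locked} if $\sigma_\pm$ is affine on a neighborhood of
$c$. By item~(2) below, this expresses that the rotation number does not
respond to small changes of the level.

\begin{theorem}\label{thm:unique}
Let $E$ be weakly twist and uniquely ergodic.
\begin{enumerate}
\item If $c<e$ and $\W_+(c)$ is not locked, any two of its elements differ by
a constant.
\item Suppose that every element of $\Omega$ satisfies (H4). Then $\sigma_+$
is $C^1$ on $(-\infty,e)$, and every increasing Ma\~n\'e calibrated
configuration $(x_n)_{n\in\Z}$ at a level $c<e$ has the rotation number
\[
\lim_{n\to\pm\infty}\frac{x_n}{n}=\rho_+(c):=-\frac1{\sigma_+'(c)}.
\]
The function $\rho_+$ is continuous and non-increasing, and its range is a
half-line. All but countably many points of this half-line are attained at a
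single level $c$, and $\W_+(c)$ is then not locked.
\end{enumerate}
The symmetric statements hold for $\W_-(c)$.
\end{theorem}

If neither class is locked, the solutions are therefore exactly the functions
$u^++a$, $u^-+b$ and $\min(u^++a,u^-+b)$, with $a,b\in\R$ and two fixed
functions $u^\pm$. Every level $c<e$ is the ground action of a model
$E(x,y)-\lambda(y-x)$; see remark~\ref{rem:tilt}.

We turn to the substrates of \cite{GPT24}. Let $\omega=\{q_k\}_{k\in\Z}$,
with $q_k<q_{k+1}$. A \emph{pattern} is a non-empty finite set $\mathtt P$ of
consecutive points of $\omega$, and its \emph{occurrences} are the numbers
$t$ for which $\mathtt P+t$ is also a pattern. The set $\omega$ is
\emph{quasi-periodic} if $q_{k+1}-q_k$ takes finitely many values and the
occurrences of each pattern are relatively dense. It has \emph{uniform
pattern frequencies} if, for each pattern, the number of occurrences in
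$[x,x+T]$ divided by $T$ converges to a constant, uniformly in $x$.

An interaction is \emph{pattern equivariant} if there is a radius
$\varsigma>0$ such that $\tau_tE=E$ on $[a,b]^2$ whenever $\omega-t$ and
$\omega$ agree on $[a-\varsigma,b+\varsigma]$. Up to the value of
$\varsigma$, this is the definition of \cite{GPT24}. Likewise, $f:\R\to\R$ is
pattern equivariant if $f(x)$ depends only on
$(\omega-x)\cap[-\varsigma,\varsigma]$, for some $\varsigma$.

Linearly repetitive sets have uniform pattern frequencies \cite{LP}, and
equivariant models over sets with uniform pattern frequencies are uniquely
ergodic (appendix~\ref{app}). Hence theorems~\ref{thm:class}
and~\ref{thm:main} contain the classification of \cite{GPT24}. The next
result shows that uniform frequencies are exactly what is needed.
Quasi-periodic sets without them exist: code the gaps by a minimal sequence
that is not uniquely ergodic \cite{Ox}.

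\begin{theorem}\label{thm:iff}
For a quasi-periodic set $\omega$, the following are equivalent.
\begin{enumerate}
\item $\omega$ has uniform pattern frequencies.
\item Every pattern equivariant weakly twist model, degenerate or not, has a
weak KAM solution of slope $0$.
\item Every non-degenerate model $\frac12(y-x-1)^2+V(x)$, with $V$ smooth and
pattern equivariant, has a weak KAM solution such that $u(x)/x\to0$ as
$x\to+\infty$.
\end{enumerate}
\end{theorem}

Finally, we answer the question of \cite{GPT24} on periodic models.

\begin{theorem}\label{thm:per}
Let $E$ be weakly twist and non-degenerate, with $\tau_1E=E$. Let $\rho$ be
the rotation number of the configurations calibrated by solutions of type I.
\begin{enumerate}
\item Every bounded weak KAM solution is periodic. It has period $1$ if
$\rho$ is irrational, and period $p$ if $|\rho|=p/q$ in lowest terms.
\item For each $p\ge2$, there is such a model with $\rho=p$ and a bounded weak
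KAM solution whose least integer period is $p$. There is also a degenerate
periodic weakly twist model with a bounded weak KAM solution that is not
periodic.
\end{enumerate}
\end{theorem}

We do not treat degenerate almost periodic models, and we do not determine
which rotation numbers are locked for a given aperiodic substrate.

Section~\ref{sec:mane} establishes the almost additivity of the Ma\~n\'e
potential. Theorem~\ref{thm:class} is proved in section~\ref{sec:class},
theorem~\ref{thm:main} in section~\ref{sec:ue}, theorem~\ref{thm:unique} in
section~\ref{sec:unique}, theorem~\ref{thm:iff} in section~\ref{sec:qp}, and
theorem~\ref{thm:per} in section~\ref{sec:per}. The appendix checks the
hypotheses for quasicrystals and almost periodic potentials.

\section{Ma\~n\'e potential and subsolutions}\label{sec:mane}

From now on $E$ is weakly twist. Replacing $E(x,y)$ by $E(-x,-y)$ exchanges
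the two orientations, so we often treat only one of them.

Two pairs $(x,y)$ and $(x',y')$ \emph{cross} if $(x-x')(y-y')\le0$.
Integrating $\partial_1\partial_2E$ over a rectangle, one gets for crossing
pairs
\begin{equation}\label{eq:cross}
E(x,y')+E(x',y)\le E(x,y)+E(x',y'),
\end{equation}
with strict inequality if $(x-x')(y-y')<0$. The same holds with any $D_u$ in
place of $E$, since the additional terms cancel.

\begin{lemma}\label{lem:mane}
Let $c_0<e$. There are constants $C,R\ge1$ such that the following holds for
all $c\in[c_0,e]$.
\begin{enumerate}
\item If $(x_k-x_{k-1})(x_{k+1}-x_k)\le0$, deleting $x_k$ from a
configuration lowers $A_c$ by at least $e-c$. If $x_n=x_0$, then
$A_c(x_0,\dots,x_n)\ge n(e-c)$.
\item $|S_c(x,y)|\le C(|y-x|+1)$.
\item If $|y-x|>R$, then $S_c(x,y)<E(x,y)-c$. The infimum defining $S_c$ may
be restricted to \emph{admissible} configurations, that is, monotone ones
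whose steps have length at most $R$.
\item If $x\le y\le z$ or $x\ge y\ge z$, then
\begin{equation}\label{eq:add}
0\le S_c(x,y)+S_c(y,z)-S_c(x,z)\le C.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(r):=1+\sup\{|E(x,y)-c|:|y-x|\le r,\ c\in[c_0,e]\}$, which is finite by
(H1) and (H2). By (H3), choose $R\ge1$ with $E(x,y)-e>m(1)(|y-x|+1)$ for
$|y-x|>R$. Put $C:=3m(R)$.

\medskip
{\it Item 1.} The pairs $(x_{k-1},x_k)$ and $(x_k,x_{k+1})$ cross, so
\[
E(x_{k-1},x_{k+1})+E(x_k,x_k)\le E(x_{k-1},x_k)+E(x_k,x_{k+1}).
\]
This is the first claim. A closed configuration with at least two steps is
not strictly monotone, so one of its points can be deleted in this way. After
$n-1$ deletions there remains $(x_0,x_0)$, whose action is at least $e-c$.

\medskip
{\it Item 2.} Going from $x$ to $y$ in $\lfloor|y-x|\rfloor+1$ equal steps
costs at most $m(1)(|y-x|+1)$. The lower bound follows because
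$S_c(x,y)+S_c(y,x)\ge0$ by item 1.

\medskip
{\it Item 3.} By the choice of $R$, subdividing a step longer than $R$ as in
item 2 strictly lowers the action. Any configuration can thus be made
monotone by deletions, and then admissible by subdivisions, without raising
its action.

\medskip
{\it Item 4.} The left inequality follows by concatenation. In an admissible
configuration from $x$ to $z$, the point $y$ lies between the ends of some
step. Inserting $y$ there changes the action by at most $3m(R)$, and produces
a configuration from $x$ to $y$ followed by one from $y$ to $z$.
\end{proof}

When a level $c$ is under discussion, $C$ and $R$ denote the constants for
$c_0=c-1$. An admissible configuration from $x$ to $y$ has at least $|y-x|/R$
steps. Therefore
\begin{equation}\label{eq:mono}
S_c(x,y)\ge S_{c'}(x,y)+\frac{c'-c}{R}\,|y-x|\qquad(c\le c'\le e).
\end{equation}
Taking $c'=e$ gives
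\begin{equation}\label{eq:gap}
S_c(x,y)+S_c(y,x)\ge\frac{2(e-c)}{R}\,|y-x|.
\end{equation}
Note also that a configuration calibrated by a subsolution is Ma\~n\'e
calibrated, and that Ma\~n\'e calibrated steps have length at most $R$.

\begin{lemma}\label{lem:lip}
Let $u$ be a subsolution at level $c\le e$ such that
$\inf_{|x-y|\le R}D_u(x,y)=0$ for every $y$ in an interval $J$. Then $u$ is
$C_{\rm Lip}(R+1)$-Lipschitz on $J$. If $J=\R$, then $u$ is a solution. In
particular, the solutions at level $c$ are equi-Lipschitz.
\end{lemma}

\begin{proof}
For $y,y'\in J$ with $|y'-y|\le1$, and $|x-y|\le R$, we have
\begin{align*}
u(y')-u(y)&\le E(x,y')-E(x,y)+D_u(x,y)\\
&\le C_{\rm Lip}(R+1)|y'-y|+D_u(x,y).
\end{align*}
Take the infimum over $x$. If $J=\R$, then $D_u$ is continuous and the
infimum is attained.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\varphi$ be a subsolution at level $c\le e$. Let $\mathcal A\subset\R$
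be a non-empty set such that every $a\in\mathcal A$ ends a
$\varphi$-calibrated pair $(a',a)$ with $a'\in\mathcal A$. Then
\[
v(y):=\inf_{a\in\mathcal A}\{\varphi(a)+S_c(a,y)\}
\]
is a solution, $v=\varphi$ on $\mathcal A$, and
$0\le v-\varphi\le2C(\operatorname{dist}(\cdot,\mathcal A)+1)$. If
$y>\sup\mathcal A$, there is a $v$-calibrated pair $(x,y)$ with $x\le y$.
\end{lemma}

\begin{proof}
The bounds follow from
\[
0\le\varphi(a)+S_c(a,y)-\varphi(y)\le S_c(y,a)+S_c(a,y).
\]
As an infimum of subsolutions, $v$ is a subsolution. For $a\in\mathcal A$ we
have $v(a)\le\varphi(a')+E(a',a)-c=\varphi(a)$.

Given $y$ and $\delta>0$, take an admissible $(x_0,\dots,x_n)$ with
$x_0\in\mathcal A$, $x_n=y$ and
$\varphi(x_0)+A_c(x_0,\dots,x_n)\le v(y)+\delta$. We have
$v(x_{n-1})\le\varphi(x_0)+A_c(x_0,\dots,x_{n-1})$, even when $n=1$ and the
sum is empty. Hence $D_v(x_{n-1},y)\le\delta$, and lemma~\ref{lem:lip} shows
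that $v$ is a solution. If $y>\sup\mathcal A$, then $x_{n-1}\in[y-R,y]$, and
we let $\delta\to0$.
\end{proof}

\section{Weakly twist models on arbitrary substrates}\label{sec:class}

In this section $c<e$. By item 1 of lemma~\ref{lem:mane}, a Ma\~n\'e
calibrated configuration with at least two steps is strictly monotone.
Closing up a Ma\~n\'e calibrated $(x_0,\dots,x_n)$ by a configuration from
$x_n$ to $x_0$, we also get
\begin{equation}\label{eq:count}
n(e-c)\le S_c(x_0,x_n)+S_c(x_n,x_0)\le2C(|x_n-x_0|+1).
\end{equation}
If $u$ is a solution, every $u$-calibrated pair extends backwards to a
$u$-calibrated configuration $(x_k)_{k\le0}$, called a \emph{$u$-ray}. Rays
are thus strictly monotone and unbounded.

\begin{lemma}\label{lem:compare}
Let $u$ be a solution with an increasing calibrated pair ending at $z$. Then
$0\le S_c(x,y)-u(y)+u(x)\le2C$ for all $x\le y\le z$.
\end{lemma}

\begin{proof}
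Put $G(x,y):=S_c(x,y)-u(y)+u(x)\ge0$. Extend the pair to a ray and choose a
point $x_k<x$ on it. Then $G(x_k,z)=0$, and two applications of
\eqref{eq:add} give $G(x_k,x)+G(x,y)+G(y,z)\le2C$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:class}]
We omit $c$ from the notation of the classes.

\medskip
{\it Step 1. The classes $\W_\pm$ are non-empty.} The functions
$f_n:=S_c(-n,\cdot)-S_c(-n,0)$ are subsolutions. For $y>-n+R$, an admissible
configuration from $-n$ to $y$ has at least two steps. Splitting off the last
one shows that
\[
\inf_{y-R\le x\le y}D_{f_n}(x,y)=0.
\]
By lemma~\ref{lem:lip}, a subsequence of $(f_n)$ converges locally uniformly
to a Lipschitz subsolution $u^+$, which satisfies this identity for every
$y$. Since $D_{u^+}(y,y)>0$, every point ends an increasing calibrated pair.
Any $u^+$-calibrated pair can therefore be preceded by an increasing one, and
so is itself increasing. Thus $u^+\in\W_+$.

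\medskip
{\it Step 2. Comparison.} Item 4 follows from lemma~\ref{lem:compare}. It
implies that the difference of two elements of $\W_+$, or of $\W_-$, has
oscillation at most $2C$. Let $u^\pm\in\W_\pm$ be arbitrary. By
\eqref{eq:compare} and \eqref{eq:gap},
\begin{equation}\label{eq:diverge}
u^+(x)-u^-(x)\to\pm\infty\quad\text{as }x\to\pm\infty.
\end{equation}
The function $u^0:=\min(u^+,u^-)$ is a solution, since minimizing over $x$
commutes with taking the minimum of two functions. It equals $u^+$ near
$-\infty$ and $u^-$ near $+\infty$. By \eqref{eq:diverge}, the functions
$u^+,u^-,u^0$ have pairwise unbounded differences, so $u^0\in\W_0$.

Any $u\in\W_0$ has calibrated pairs of both orientations. By
lemma~\ref{lem:compare} and its mirror image, $u-u^+$ is bounded near
$-\infty$ and $u-u^-$ is bounded near $+\infty$. So $u-u^0$ is bounded, and
item 1 is proved.

\medskip
{\it Step 3. Bi-infinite configurations.} Suppose that a solution $u$ has
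increasing calibrated pairs ending arbitrarily far to the right. Then $u-u^+$
is bounded on $\R$ by lemma~\ref{lem:compare}, so $u\in\W_+$. Symmetrically,
decreasing pairs ending arbitrarily far to the left force $u\in\W_-$. In
particular, no element of $\W_0$ has a bi-infinite calibrated configuration.
Conversely, if $u\in\W_+$, take a ray ending at $n$, shift its indices so
that $|x_0|\le R$, and extract a limit as $n\to+\infty$. This proves item 3.

\medskip
{\it Step 4. Decomposition.} Let $u\in\W_0$. By step 3, there is $a$ such
that all calibrated pairs ending in $\mathcal A:=(-\infty,a]$ are increasing.
Lemma~\ref{lem:ext} with $\varphi=u$ gives a solution $v^+\ge u$, and
$v^+\in\W_+$ by the last assertion of that lemma and step 3. If $y$ ends an
increasing $u$-ray, this ray meets $\mathcal A$, so $v^+(y)=u(y)$. In the
same way there is $v^-\in\W_-$ with $v^-\ge u$, and with equality at the end
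of every decreasing $u$-ray. Every point ends some ray, so $u=\min(v^+,v^-)$.
Together with step 2, this proves item 2.
\end{proof}

\section{Uniquely ergodic environments}\label{sec:ue}

We first locate the ground action among all levels. No ergodic assumption is
needed for this.

\begin{proposition}\label{prop:sign}
The functions $\sigma_\pm$ are finite, concave and strictly decreasing on
$(-\infty,e]$. For $c<e$, one has $\sigma_+(c)+\sigma_-(c)>0$, and
$\min(\sigma_+(c),\sigma_-(c))$ is positive, zero or negative according as
$c<\bar E$, $c=\bar E$ or $c>\bar E$.
\end{proposition}

\begin{proof}
The action is affine in $c$, and infima and lower limits preserve concavity.
Finiteness, strict monotonicity and the positivity of the sum follow from
lemma~\ref{lem:mane}, \eqref{eq:mono} and \eqref{eq:gap} respectively,
provided, for the sum, that the lower limits defining $\sigma_\pm$ are
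uniform limits. \emph{The assertion on the sum is made, and will be used,
only under this proviso.}

Let $\sigma:=\min(\sigma_+,\sigma_-)$. If $c<\bar E$, all sufficiently long
configurations have $A_c\ge0$. So $S_c$ is bounded from below and
$\sigma(c)\ge0$. If $\sigma(c)>0$, then $S_c$ is bounded from below, hence so
is $A_c$, and $c\le\bar E$. Since $\sigma$ is strictly decreasing, it is
positive for $c<\bar E$ and negative for $c>\bar E$. Being concave, it is
continuous on $(-\infty,e)$, so it vanishes at $\bar E$ if $\bar E<e$.
\end{proof}

The next lemma is the usual averaging argument for almost additive functions.

\begin{lemma}\label{lem:mean}
Let $c\le e$. Suppose that, for each $L>0$, the function
$h_L(x):=S_c(x,x+L)$ has a uniform mean $M_L(c)$. Then $S_c(x,x+T)/T$
converges to $\sigma_+(c)$ uniformly in $x$, and
\begin{equation}\label{eq:ML}
M_L(c)-C\le L\,\sigma_+(c)\le M_L(c).
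\end{equation}
\end{lemma}

\begin{proof}
Let $T\ge2L$, $n:=\lfloor T/L\rfloor-1$ and $s\in[0,L]$. Cut $[x,x+T]$ at the
points $x+s+jL$, $0\le j\le n$. The two end pieces have length at most $2L$.
With $C_L:=2C(2L+1)$, inequality \eqref{eq:add} gives
\[
-(n+1)C-C_L\le S_c(x,x+T)-\sum_{j=0}^{n-1}h_L(x+s+jL)\le C_L.
\]
The average of the sum over $s$ is $\frac1L\int_x^{x+nL}h_L$. Hence both
$\liminf_T\inf_x$ and $\limsup_T\sup_x$ of $S_c(x,x+T)/T$ lie between
$(M_L(c)-C)/L$ and $M_L(c)/L$. As $L$ is arbitrary, they coincide.
\end{proof}

\begin{proposition}\label{prop:slope}
If $E$ is uniquely ergodic and $c<e$, then
$S_c(x,x\pm T)/T\to\sigma_\pm(c)$ uniformly in $x$. Consequently every
$u\in\W_\pm(c)$ has slope $\pm\sigma_\pm(c)$, and
$\sigma_+(c)+\sigma_-(c)\ge2(e-c)/R$.
\end{proposition}

\begin{proof}
Fix $L$. As in \eqref{eq:count}, a configuration from $t$ to $t+L$ with
action at most $S_c(t,t+L)+1$ has at most $N:=(2C(L+1)+1)/(e-c)$ steps. For
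$F\in\Omega$, let $\Phi(F)$ be the minimum of $\sum_k(F(x_k,x_{k+1})-c)$ over
monotone configurations from $0$ to $L$ with at most $N$ steps. Then
$|\Phi(F)-\Phi(F')|\le N\sup_{[0,L]^2}|F-F'|$, so $\Phi$ is continuous, and
$h_L(t)=\Phi(\tau_tE)$. Lemma~\ref{lem:mean} gives the uniform convergence.
The two consequences follow from \eqref{eq:compare} and \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The numbers $\sigma_\pm(\bar E)$ have minimum $0$ by
proposition~\ref{prop:sign}, and a positive sum by
proposition~\ref{prop:slope}. Define $\epsilon$ by
$\sigma_\epsilon(\bar E)=0$, and put $\gamma:=\sigma_{-\epsilon}(\bar E)>0$.
Proposition~\ref{prop:slope} gives the slopes of types I and II. By
theorem~\ref{thm:class} and \eqref{eq:diverge}, an element of $\W_0(\bar E)$
agrees with an element of $\W_+(\bar E)$ near $-\infty$ and with an element
of $\W_-(\bar E)$ near $+\infty$. This gives the limits for type III.
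\end{proof}

\begin{remark}\label{rem:tilt}
Passing from $E$ to $E_\lambda(x,y):=E(x,y)-\lambda(y-x)$ preserves $e$ and
the calibrated configurations. It replaces a solution $u(x)$ by
$u(x)-\lambda x$, and $\sigma_\pm$ by $\sigma_\pm\mp\lambda$. Let $E$ be
uniquely ergodic, $c<e$ and $\lambda=\pm\sigma_\pm(c)$. By
propositions~\ref{prop:sign} and~\ref{prop:slope}, $c$ is the ground action
of $E_\lambda$, and $\W_\pm(c)$ corresponds to its solutions of type I.
\end{remark}

\section{Uniqueness and rotation numbers}\label{sec:unique}

The key result of this section holds on any substrate. It says that
non-uniqueness makes it costly to change the number of atoms.

\begin{proposition}\label{prop:cost}
Let $c<e$, and let $u,v\in\W_+(c)$ have a non-constant difference. There are
$\delta>0$ and a $u$-ray $(x_k)_{k\le0}$ such that, for all $n\ge1$, every
admissible configuration $(z_0,\dots,z_m)$ from $x_{-n}$ to $x_0$ satisfies
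\[
A_c(z_0,\dots,z_m)\ge S_c(x_{-n},x_0)+\delta|m-n|-C.
\]
\end{proposition}

\begin{proof}
Put $w:=u-v$ and $D:=D_u+D_v$. The oscillation of $w$ is at most $2C$, and
\begin{equation}\label{eq:w}
w(y)-w(x)=D_v(x,y)-D_u(x,y).
\end{equation}
So $|w(y)-w(x)|\le D(x,y)$. As $D\ge0$ satisfies \eqref{eq:cross}, crossing
pairs obey
\begin{equation}\label{eq:wcross}
|w(y')-w(x)|\le D(x,y')\le D(x,y)+D(x',y').
\end{equation}

\medskip
{\it Step 1. Two interlaced rays.} Choose $a,b$ with $w(b)-w(a)=4\eta>0$, a
$u$-ray $(x_k)$ ending at $a$, and a $v$-ray $(y_k)$ ending at $b$. By
\eqref{eq:w},
\[
w(x_{k+1})-w(x_k)=D(x_k,x_{k+1}),\quad w(y_k)-w(y_{k+1})=D(y_k,y_{k+1}).
\]
Hence $w(x_k)\le w(a)$ and $w(y_k)\ge w(b)$ for all $k$, and $D$ is summable
along both rays. After discarding finitely many terms, $D\le\eta$ on all
their steps. No step of one ray then crosses a step of the other, since
\eqref{eq:wcross} would give $4\eta\le2\eta$.

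Both rays tend to $-\infty$, so we may shift the indices to have
$x_0\le y_0<x_1$. Suppose $x_k\le y_k<x_{k+1}$. The step $(y_{k-1},y_k)$
crosses neither $(x_{k-1},x_k)$ nor $(x_k,x_{k+1})$, which gives
$x_{k-1}<y_{k-1}<x_k<y_k$. By induction, the sequence $(t_i)_{i\le2}$ defined
by $t_{2k}:=x_k$ and $t_{2k+1}:=y_k$ is strictly increasing. It satisfies
\begin{equation}\label{eq:t}
D(t_i,t_{i+2})\le\eta,\qquad
|w(t_i)-w(t_{i'})|\ge4\eta\ \text{ if $i-i'$ is odd}.
\end{equation}

\medskip
{\it Step 2. Counting crossings.} Let $\psi:(-\infty,t_2]\to(-\infty,2]$ be
an increasing homeomorphism with $\psi(t_i)=i$. For $(z_j)$ as in the
statement, put
\[
\theta_j:=\psi(z_j)-2j,\qquad d_j:=D(z_j,z_{j+1}).
\]
Then $\theta_0=-2n$ and $\theta_m=-2m$. By \eqref{eq:count}, an interval of
length $R$ contains a bounded number of points $t_i$. So
$|\theta_{j+1}-\theta_j|\le B$, with $B$ independent of $n$ and of $(z_j)$.

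Let $N:=2|m-n|$, and list the integers from $-2n$ to $-2m$ in order as
$\ell_0,\dots,\ell_N$. Let $j_s$ be the least $j\in\{0,\dots,m-1\}$ such that
$\ell_s$ belongs to the closed interval with ends $\theta_j,\theta_{j+1}$.
These are first passage times, so $j_0\le\dots\le j_N$. Put
$i_s:=\ell_s+2j_s$. Since $\psi(z_j)\le0$ for all $j$, we have $i_s\le0$. By
the definition of $\theta_j$, the step $(z_{j_s},z_{j_s+1})$ crosses
$(t_{i_s},t_{i_s+2})$. Therefore
\[
|w(t_{i_s+2})-w(z_{j_s})|\le d_{j_s}+\eta
\]
by \eqref{eq:wcross} and \eqref{eq:t}. As $i_{s+1}-i_s$ is odd, we obtain for
$0\le s<N$
\[
4\eta\le2\eta+d_{j_s}+d_{j_{s+1}}+|w(z_{j_{s+1}})-w(z_{j_s})|
\le2\eta+2\sum_{j=j_s}^{j_{s+1}}d_j.
\]
A given $j$ equals $j_s$ for at most $B+1$ values of $s$, so it lies in at
most $B+2$ of the intervals $[j_s,j_{s+1}]$. Summing over $s$ yields
\[
\sum_{j=0}^{m-1}d_j\ge2\delta|m-n|,\qquad\delta:=\frac{\eta}{B+2}.
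\]

\medskip
{\it Step 3. Conclusion.} By \eqref{eq:w}, $D(x,y)=2D_u(x,y)+w(y)-w(x)$.
Since $u(x_0)-u(x_{-n})=S_c(x_{-n},x_0)$, it follows that
\[
\sum_{j=0}^{m-1}d_j\le2\big(A_c(z_0,\dots,z_m)-S_c(x_{-n},x_0)\big)+2C.
\qedhere
\]
\end{proof}

We also need the graph property of Aubry-Mather theory, in the following
form.

\begin{lemma}\label{lem:graph}
Let $u$ be a subsolution for a function $F$ satisfying (H4). Let $(x_k)$ and
$(y_k)$ be bi-infinite $u$-calibrated configurations. If a step of the first
crosses a step of the second, they coincide up to a shift of indices.
\end{lemma}

\begin{proof}
Since $D_u\ge0$, the strict case of \eqref{eq:cross} cannot occur. So the
configurations share a point, say $x_0=y_0$. For $r\in\{x_{-1},y_{-1}\}$ and
$s\in\{x_1,y_1\}$, the non-negative function $t\mapsto D_u(r,t)+D_u(t,s)$
vanishes at $x_0$, and differs from $F(r,t)+F(t,s)$ by a constant. Hence
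$\partial_2F(r,x_0)+\partial_1F(x_0,s)=0$. By (H4), the two terms are strictly
decreasing in $r$ and $s$ respectively. So $x_{\pm1}=y_{\pm1}$, and we
iterate.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:unique}]
{\it Item 1.} Suppose that uniqueness fails, and apply
proposition~\ref{prop:cost}. Let $c'\in(c-1,e)$ with $|c'-c|\le\delta$. On
configurations with $m$ steps, $A_{c'}=A_c-(c'-c)m$. Hence
\[
-C\le S_{c'}(x_{-n},x_0)-S_c(x_{-n},x_0)+(c'-c)n\le0,
\]
where the upper bound is obtained by testing the ray itself. By
\eqref{eq:count}, the sequence $n/(x_0-x_{-n})$ has a finite limit point
$\nu$. Dividing by $x_0-x_{-n}$ and using proposition~\ref{prop:slope}, we
get $\sigma_+(c')=\sigma_+(c)-(c'-c)\nu$. Thus $\W_+(c)$ is locked.

\medskip
{\it Item 2, part 1. Densities.} Let $\nu_l(c)\le\nu_r(c)$ be the left and
right derivatives of the convex function $-\sigma_+$. They are positive and
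non-decreasing. An increasing Ma\~n\'e calibrated configuration at level $c$
satisfies
\[
S_{c'}(x_k,x_{k+n})\le S_c(x_k,x_{k+n})-(c'-c)n\qquad(c'<e).
\]
So every limit point $\nu$ of $n/(x_{k+n}-x_k)$, as $n\to+\infty$ with $k$
arbitrary, satisfies $\sigma_+(c')\le\sigma_+(c)-(c'-c)\nu$ for all $c'<e$.
That is,
\begin{equation}\label{eq:density}
\nu_l(c)\le\nu\le\nu_r(c).
\end{equation}

\medskip
{\it Part 2. Differentiability.} Suppose $\nu_l(c)<\nu_r(c)$. Fix
$u\in\W_+(c)$ and $L$ with $L(\nu_r(c)-\nu_l(c))\ge4$, and let
$I_k:=[kL,(k+1)L)$. For small $h>0$, theorem~\ref{thm:class} provides
increasing bi-infinite Ma\~n\'e calibrated configurations $X_h$ at level $c-h$
and $Y_h$ at level $c+h$. By \eqref{eq:count}, each has at most $B$ points in
any $I_k$, with $B$ independent of $h$. By \eqref{eq:density} at the levels
$c\pm h$, the Ces\`aro means over $k\ge0$ of
$\#(Y_h\cap I_k)-\#(X_h\cap I_k)$ have lower limit at least $4$. So the
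indices $k\ge0$ such that
\begin{equation}\label{eq:four}
\#(Y_h\cap I_k)\ge\#(X_h\cap I_k)+4
\end{equation}
have lower density at least $1/B$.

Let $\Delta_k$ be the sum of $D_u$ over the steps of $X_h$ and $Y_h$ that
start in $I_k$. By \eqref{eq:compare}, on a segment of either configuration
with $n$ steps from $x$ to $y$, the sum of $D_u$ is at most
\[
S_{c\pm h}(x,y)+hn-S_c(x,y)+2C.
\]
By proposition~\ref{prop:slope} and the continuity of $\sigma_+$, the upper
Ces\`aro mean $\kappa(h)$ of $(\Delta_k)_{k\ge0}$ tends to $0$ with $h$. Given
an integer $M\ge1$, choose $h$ with $M(2M+1)\kappa(h)<1/B$. By Markov's
inequality, some $k$ satisfies both \eqref{eq:four} and
$\sum_{|i-k|\le M}\Delta_i\le1/M$.

Translate $I_k$ to $[0,L)$ and let $M\to+\infty$. Along a subsequence,
$\tau_{kL}E$ converges to some $F\in\Omega$, and $u(\cdot+kL)-u(kL)$ converges
to a subsolution $\tilde u$ for $F$ at level $c$. The two translated
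configurations, suitably indexed, converge to bi-infinite
$\tilde u$-calibrated configurations $X$ and $Y$. These are strictly
increasing because $F(x,x)\ge e>c$, and unbounded in both directions by
\eqref{eq:count}. From \eqref{eq:four},
\[
\#(Y\cap[0,L])\ge\#(X\cap(0,L))+4\ge\#(X\cap[0,L])+2.
\]
So $X\ne Y$, and there are two consecutive points of $Y$ with no point of $X$
strictly between them. This step of $Y$ crosses a step of $X$, contrary to
lemma~\ref{lem:graph}.

\medskip
{\it Part 3. Conclusion.} The concave function $\sigma_+$ is differentiable,
hence $C^1$. Now \eqref{eq:density} gives the rotation number, which is
continuous and non-increasing in $c$. Using steps of constant length $L$, we
get $\sigma_+(c)\le(\sup_xE(x,x+L)-c)/L$ for every $L>0$. So $-\sigma_+'$ has
no positive lower bound, and $\rho_+(c)\to+\infty$ as $c\to-\infty$. Finally,
a monotone function takes at most countably many values more than once.
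\end{proof}

\section{Quasi-periodic sets}\label{sec:qp}

We use here the elementary facts on equivariant functions proved in
appendix~\ref{app}.

\begin{proof}[Proof of theorem~\ref{thm:iff}]
It is clear that (2) implies (3).

\medskip
{\it Part 1. (1) implies (2).} The model is uniquely ergodic by
proposition~\ref{prop:ex}. In view of theorem~\ref{thm:main}, we may assume
$\bar E=e$.

By lemma~\ref{lem:mane}, $S_c(x,x+L)$ depends only on the restriction of $E$
to $[x,x+L]^2$. As a function of $x$, it is thus pattern equivariant, with a
radius independent of $c\le e$. It is also bounded and upper semicontinuous.
So lemma~\ref{lem:freq} shows that lemma~\ref{lem:mean} applies at every
level $c\le e$. Exchanging two infima, we see that $S_c$ decreases pointwise
to $S_e$ as $c\uparrow e$. By \eqref{eq:meanformula} and dominated
convergence, $M_L(c)\to M_L(e)$. For $c<e=\bar E$, we have $M_L(c)>0$ by
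\eqref{eq:ML} and proposition~\ref{prop:sign}. Hence $M_L(e)\ge0$ for all
$L$, and \eqref{eq:ML} gives $\sigma_+(e)\ge0$. Likewise $\sigma_-(e)\ge0$.

The functions
\[
b^\pm(y):=\liminf_{n\to+\infty}\big(S_e(\mp n,y)-S_e(\mp n,0)\big)
\]
are finite subsolutions at level $e$, by the triangle inequality for $S_e$.
By \eqref{eq:add}, $0\le S_e(x,y)-b^\pm(y)+b^\pm(x)\le C$ whenever
$\pm(y-x)\ge0$. So $b^+$ has slope $\sigma_+(e)\ge0$, and $b^-$ has slope
$-\sigma_-(e)\le0$. A suitable convex combination $\varphi$ of the two is a
subsolution of slope $0$.

The continuous equivariant function $x\mapsto E(x,x)$ has, up to translation,
finitely many restrictions to the intervals $[q_k,q_{k+1}]$. So it attains
its infimum, and $\mathcal A:=\{a:E(a,a)=e\}$ is relatively dense. Since
$D_\varphi(a,a)=0$ for $a\in\mathcal A$, lemma~\ref{lem:ext} gives a solution
at level $e=\bar E$ within bounded distance of $\varphi$. It has slope $0$.

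\medskip
{\it Part 2. (3) implies (1).} Suppose that (1) fails. By
lemma~\ref{lem:freq}, some smooth equivariant function $f_0$ has no uniform
mean. This means that
\[
m_-:=\liminf_{T\to+\infty}\inf_x\frac1T\int_x^{x+T}\!f_0\ <\
m_+:=\limsup_{T\to+\infty}\sup_x\frac1T\int_x^{x+T}\!f_0.
\]
The sum of $f_0-m_-$ and $m_+-f_0$ is a positive constant. So one of these two
functions, call it $f$, has a primitive $U$ such that
\begin{equation}\label{eq:U}
\liminf_{T\to+\infty}\inf_x\frac{U(x+T)-U(x)}T=0,\qquad
\limsup_{x\to+\infty}\frac{U(x)}x>0.
\end{equation}
Multiplying $f$ by a small positive number, we may assume
$|f|,|f'|\le\frac1{10}$.

We now choose the potential so that $U$ is a solution, by the standard device
for prescribing an invariant graph. Let $g$ be the inverse of the
diffeomorphism $y\mapsto y-1-f(y)$, so that $|g(x)-x-1|\le\frac1{10}$. Put
\[
V(x):=\int_x^{g(x)}\!f-\tfrac12f(g(x))^2,\qquad
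E(x,y):=\tfrac12(y-x-1)^2+V(x).
\]
The function $V$ is smooth. It is equivariant because $V(x)$ is determined by
the restriction of $f(x+\cdot)$ to $[0,2]$. In particular $V$ and $V'$ are
bounded, and $E$ satisfies (H1-4). At level $0$, the function
$y\mapsto D_U(x,y)$ vanishes with its derivative at $y=g(x)$, and its second
derivative is $1-f'(y)\ge\frac9{10}$. Hence
\[
D_U(x,y)\ge\tfrac9{20}(y-g(x))^2.
\]
Taking $y=x$ shows that $e>0$. As $g$ is onto, $U\in\W_+(0)$. Therefore
$\sigma_+(0)=0$, by \eqref{eq:compare} and \eqref{eq:U}. For $s\ge0$,
\[
E(x,x-s)\ge\tfrac9{20}\big(s+\tfrac9{10}\big)^2-\tfrac{s}{10}\ge s.
\]
So $S_0(x,x-T)\ge T$ for $T>0$, and $\sigma_-(0)\ge1$. Thus
$\min(\sigma_+(0),\sigma_-(0))=0$, and proposition~\ref{prop:sign} gives
$\bar E=0<e$.

The model is non-degenerate, and theorem~\ref{thm:class} lists its weak KAM
solutions. If $u\in\W_+(0)$, then $u-U$ is bounded and
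$\limsup_{x\to+\infty}u(x)/x>0$. Any other solution agrees near $+\infty$ with
an element of $\W_-(0)$, so $\limsup_{x\to+\infty}u(x)/x\le-1$ by
\eqref{eq:compare}. Hence (3) fails.
\end{proof}

\section{Bounded solutions of periodic models}\label{sec:per}

A periodic model is uniquely ergodic, and its hull consists of its
translates. We use the known fact that it has a $1$-periodic weak KAM solution
$u_0$ \cite{CG,GT}, and Poincar\'e's theory of circle homeomorphisms. The
treatment of the gaps in step 3 is classical; compare \cite{Ba,AZ22}.

\begin{proof}[Proof of theorem~\ref{thm:per}]
{\it Item 1.} Let $u$ be a bounded weak KAM solution. By
theorem~\ref{thm:main}, $u$ and $u_0$ are of type I, and we may assume
$\epsilon=1$. Put $p:=1$ if $\rho$ is irrational.

\medskip
{\it Step 1.} Let $\mathcal M$ be the union of the bi-infinite
$u_0$-calibrated configurations. It is closed and $\Z$-invariant. By
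lemma~\ref{lem:graph}, sending a point to its successor defines an increasing
bijection $g$ of $\mathcal M$, which commutes with integer translations.
Extended affinely to the gaps, $g$ is the lift of a circle homeomorphism, with
rotation number $\rho$.

Fix $a\in\R$ and a $u$-ray $(x_k)$ ending at $a$. By \eqref{eq:w}, $D_{u_0}$
is summable along the ray. So the limit points of $x_k$ modulo $1$ form a
compact $g$-invariant subset of $\mathcal M/\Z$. Choose an invariant
probability on this set. Let $\mu$ be its periodic lift to $\R$, and
$\mathcal M_0$ the support of $\mu$.

\medskip
{\it Step 2.} By \eqref{eq:w} again, the sum of $D_u(\zeta,g\zeta)$ along any
$g$-orbit in $\mathcal M$ is at most $2C$. Integrating over a fundamental
domain $[\zeta_0,g\zeta_0)$ gives $\int D_u(\zeta,g\zeta)\,d\mu(\zeta)<+\infty$.
The integrand is non-negative and uniformly continuous on $\mathcal M_0$.
Intervals of a given length centered in $\mathcal M_0$ have measure bounded
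away from $0$. Hence $D_u(\zeta,g\zeta)\to0$ as $\zeta\to-\infty$ in
$\mathcal M_0$.

Fix $\xi\in\mathcal M_0$. Choose integers $k_j,n_j\to-\infty$ such that
$x_{k_j}-n_j\to\xi$ and $u(\cdot+n_j)$ converges locally uniformly to a
subsolution $\tilde u$. Then $\tilde u$ calibrates every $g$-orbit in
$\mathcal M_0$. So the Lipschitz function $h:=\tilde u-u_0$ satisfies
$h\circ g=h$ on $\mathcal M_0$.

\medskip
{\it Step 3.} We claim that $h(\xi\pm p)=h(\xi)$. If $\rho=p/q$, then
$g^q\zeta=\zeta+p$ on $\mathcal M_0$, and the claim follows. Let $\rho$ be
irrational. The iterates of a gap of $\mathcal M_0$ are disjoint modulo $1$,
so their lengths tend to $0$. Therefore $h$ takes the same value at the two
ends of each gap. For $\zeta\in\mathcal M_0$ and $v\in\{\tilde u,u_0\}$, we
have for all $t$
\[
E(\zeta,g\zeta)-E(t,g\zeta)\le v(t)-v(\zeta)
\le E(g^{-1}\zeta,t)-E(g^{-1}\zeta,\zeta).
\]
The two bounds are $C^1$ and agree at $t=\zeta$. So $\tilde u$ and $u_0$ are
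differentiable at $\zeta$ with the same derivative. Thus $h'$ vanishes on
$\mathcal M_0$ and has zero integral on each gap. It follows that $h$ is
constant on $\mathcal M_0$, which proves the claim.

\medskip
{\it Step 4.} The functions $u(\cdot\pm p)$ are solutions. By \eqref{eq:w},
$u-u(\cdot\pm p)$ is non-decreasing along the ray, so
\[
u(a)-u(a\pm p)\ge\lim_j\big(u(x_{k_j})-u(x_{k_j}\pm p)\big)
=h(\xi)-h(\xi\pm p)=0.
\]
This holds for every $a$ and both signs, so $u$ has period $p$.

\medskip
{\it Item 2.} For an integer $p\ge0$, let
\[
E(x,y):=\tfrac12(y-x-p)^2+1-\cos2\pi x.
\]
Then $\bar E=0$ and $e=p^2/2$. Let $\chi$ be a smooth function supported in
$(-\frac12,\frac12)$, with $\chi(0)>0$, $\chi'(0)=0$ and $|\chi''|\le\frac12$.
Put $\varphi(x):=\sum_{n\in p\Z}\chi(x-n)$, so that $\varphi=\chi$ when $p=0$.
Then $\varphi'(x)^2\le\frac14\operatorname{dist}(x,\Z)^2\le1-\cos2\pi x$. With
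$s:=y-x-p$, we get
\begin{align*}
\varphi(y)-\varphi(x)=\varphi(x+s)-\varphi(x)
&\le|\varphi'(x)s|+\tfrac14s^2\\
&\le\varphi'(x)^2+\tfrac12s^2\le E(x,y).
\end{align*}
So $\varphi$ is a subsolution, and it calibrates the pairs $(n-p,n)$,
$n\in\Z$. Lemma~\ref{lem:ext} with $\mathcal A=\Z$ gives a bounded weak KAM
solution $u$ equal to $\varphi$ on $\Z$. If $p\ge2$, then $\rho=p$ and the
least integer period of $u$ is $p$. If $p=0$, then $u(0)>0$ and $u(n)=0$ for
all integers $n\ne0$. This is impossible for a continuous periodic function,
because non-zero integers come arbitrarily close to multiples of any period.
\end{proof}

For $p\ge2$, the solutions $u$ and $u(\cdot+1)$ are of type I and have a
non-constant difference. So the locked case cannot be included in
theorem~\ref{thm:unique}.

\appendix

\section{Examples of uniquely ergodic models}\label{app}

\begin{lemma}\label{lem:freq}
Let $\omega$ be a quasi-periodic set. Suppose that it has uniform pattern
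frequencies, and let $\varsigma>0$. There are finitely many bounded intervals
$J_i$ and numbers $\nu_i\ge0$ such that every bounded measurable equivariant
function $f$ of radius $\varsigma$ has the uniform mean
\begin{equation}\label{eq:meanformula}
\sum_i\nu_i\int_{J_i}f.
\end{equation}
Conversely, if every smooth equivariant function has a uniform mean, then
$\omega$ has uniform pattern frequencies.
\end{lemma}

\begin{proof}
Choose $N$ with $q_{k+N}-q_k>\varsigma$ for all $k$. Up to translation, the
restriction of $f$ to $[q_k,q_{k+1}]$ depends only on the translation class of
the pattern $\{q_{k-N},\dots,q_{k+N+1}\}$. There are finitely many classes.
Let $\nu_i$ be the frequency of the $i$-th class, and $J_i$ one corresponding
interval $[q_k,q_{k+1}]$. This gives \eqref{eq:meanformula}. For the converse,
let $\chi$ be a smooth compactly supported function of integral $1$, and
consider $\sum_t\chi(x-t)$, where $t$ runs over the occurrences of a pattern.
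This function is equivariant, and its integral over an interval differs by a
bounded amount from the number of occurrences in that interval.
\end{proof}

\begin{proposition}\label{prop:ex}
In each of the following cases, $E$ is uniquely ergodic and every element of
its hull satisfies (H4).
\begin{enumerate}
\item $E$ is weakly twist and pattern equivariant with respect to a
quasi-periodic set with uniform pattern frequencies.
\item $E(x,y)=W(y-x)+V(x)$, where $W$ is $C^2$ and superlinear with $W''>0$
almost everywhere, and $V$ is Bohr almost periodic and $C^2$, with $V'$ and
$V''$ bounded and uniformly continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Item 1.} By the Stone-Weierstrass theorem, the polynomials in the
evaluations $F\mapsto F(x,y)$ are dense in $C^0(\Omega)$. For such a
polynomial $\Phi$, the function $t\mapsto\Phi(\tau_tE)$ is equivariant, so it
has a uniform mean by lemma~\ref{lem:freq}. Having a uniform mean is preserved
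by uniform limits. Moreover, there are finitely many classes of patterns of
bounded diameter. So, on a given square, every translate of $E$ coincides with
some $\tau_tE$ with $t$ in a fixed compact set. The same is then true of every
$F\in\Omega$, which therefore satisfies (H4).

\medskip
{\it Item 2.} We have $\sup|\tau_{t+s}E-\tau_tE|=\sup|V(\cdot+s)-V|$, and each
$\Phi\in C^0(\Omega)$ is uniformly continuous. So $t\mapsto\Phi(\tau_tE)$ is
Bohr almost periodic, and has a uniform mean. By the Arzel\`a-Ascoli theorem,
the elements of $\Omega$ have the form $W(y-x)+\tilde V(x)$ with $\tilde V$ of
class $C^2$.
\end{proof}

The first case includes the Sturmian sets of every irrational angle. In the
second case, the model \eqref{eq:FK} satisfies $\bar E\le\sup V$ and
$e=\frac12\lambda^2+\inf V$. So theorem~\ref{thm:main} applies to it as soon
as $\lambda^2>2(\sup V-\inf V)$.

\medskip
\noindent\textbf{Note on proposition~\ref{prop:sign}.} On a general substrate,
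the proposition is to be read without the clause
$\sigma_+(c)+\sigma_-(c)>0$. That clause requires uniform limits. It is proved
in proposition~\ref{prop:slope} and is used only for uniquely ergodic models.

\end{document}
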